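\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\he}{\mathsf{ht}}
\newcommand{\org}{\mathsf{org}}
\newcommand{\fk}{\mathsf{fork}}
\newcommand{\slc}{\mathsf{slice}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fork}{\rightrightarrows}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\call}[1]{\langle #1\rangle}

\title{Deciding the Size and Height Increase of Compositions of Macro Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Size and Height Increase of Compositions of Macro Tree Transducers}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We classify the growth of arbitrary compositions of macro tree transducers (mtts),
deterministic or not. The input and the output may each be measured by size or by
height. In all four cases the growth is either $\Theta(n^k)$ for an integer $k$, or
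an $h$-fold exponential of $n^{\Theta(1)}$ for an integer $h\geq 1$. It is decidable
which alternative holds, and $k$ or $h$ can be computed. In particular, linear height
increase and linear size-to-height increase are decidable for compositions of mtts.
The proof names output nodes by tuples of input nodes. It shows that growth beyond
$n^k$ forces $k+1$ nested choices in disjoint parts of the input, and that such
choices have certificates which a tree automaton can check.
\end{abstract}

\section{Introduction}

A basic question about a tree transducer is how fast its outputs grow. Input and
output can each be measured by size or by height, so the question comes in four
versions. For deterministic top-down tree transducers the output height is linear in
the input height, and the output size is either exponential or polynomial with a
computable degree~\cite{AU71}.

The macro tree transducer (``mtt'')~\cite{EV85} extends the top-down transducer with
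accumulating parameters. Mtts are not closed under composition, and their
compositions reach towers of exponentials of every height. For a single total
deterministic mtt, Gallot, Maneth, Nakano, and Peyrat~\cite{GMNP24} proved that
\emph{linear height increase} (``LHI'') and \emph{linear size-to-height increase}
(``LSHI'') are decidable. Can these properties be decided for compositions? Can
``linear'' be replaced by any polynomial degree, in all four versions?

We answer both questions positively (Theorem~\ref{th:main}). For every composition of
possibly nondeterministic mtts and every choice of the two measures, the growth is
either $\Theta(n^k)$, or lies between $\exp_h(\varepsilon n)$ and $\exp_h(n^C)$, where
$\exp_h$ is the $h$-fold exponential and $h\geq 1$. The integer $k$ or $h$ is
computable. Thus rates such as $n\log n$, $n^{3/2}$, and $2^{\sqrt n}$ do not occur.

An example shows what has to be counted. The first transducer has the rules
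$\call{q,a(x)}\to f(\call{q,x},\call{q,x})$ and $\call{q,e}\to e$, so it turns
$a^n(e)$ into a complete binary tree. The second one, a variant of an example
in~\cite{DNP26}, starts with $\call{q_1,\cdot}(e)$ and has the rules
\[
\begin{array}{lcl@{\qquad}lcl}
\call{q_1,f(x_1,x_2)}(y)&\to&\call{q_1,x_1}(\call{q_2,x_2}(y)) & \call{q_1,e}(y)&\to&y\\
\call{q_2,f(x_1,x_2)}(y)&\to&a(\call{q_2,x_2}(y)) & \call{q_2,e}(y)&\to&y.
\end{array}
\]
The composition outputs $n(n-1)/2$ symbols $a$, although the intermediate tree is
exponentially large. Each output symbol belongs to a path of that tree which goes left
for a while and then right. It can therefore be named by two nodes of the original
input: the one where the path turns and the one where it ends. There are many choices
for the first node in the upper half of the input, and for each of them many choices
for the second node in the lower half. The two halves can be pumped independently,
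which explains the quadratic growth. It matters that they are disjoint: in
$(a^mb)^m$ there are many blocks, each with many positions, but the number of
such pairs is only linear.

The general proof follows this outline. We first write the composition as a
\emph{pipeline} of tree-walking transducers with nondeterministic relabelings in
between. Unless the growth is at least exponential, a constant fraction of the output
nodes can be named by tuples of input nodes of fixed length
(Section~\ref{sec:normal}). These tuples depend on nondeterministic choices in all
intermediate trees, so we treat them as an arbitrary set. A counting lemma shows that
any set of more than $Cn^k$ tuples has $k+1$ nested choices in disjoint parts of the
input. We then turn these choices into a \emph{certificate}. The inputs with a
certificate form a regular language, in which we can pump
(Section~\ref{sec:growth}).

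The closest earlier result is due to Gallot, Lhote, and Nguy\~{\^e}n~\cite{GLN26}.
They extend the LSHI half of~\cite{GMNP24} by computing the size-to-height degree of a
single total deterministic mtt or MSO set interpretation. They also compute the
size-to-size degree of MSO set interpretations and of nondeterministic top-down
transducers. Linear size increase is decidable for deterministic mtts~\cite{EM03};
the extension of that theorem to polynomial growth is left open in~\cite{GLN26}, and
we settle its decidability part. For compositions, finiteness of the range is
decidable~\cite{DE98}, and so is linear size increase in the deterministic
case~\cite{EIM21}. Compositions of LHI mtts are studied in~\cite{DNP26}. To our
knowledge, the height-to-height and size-to-size degrees are new even for one
deterministic mtt.

Several of our tools have predecessors. Height is handled by guessing a path, as
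in~\cite{GMNP24,GLN26}. Our forks adapt the criterion for exponential ambiguity of
Weber and Seidl~\cite{WS91}. Naming outputs by tuples is related to the
reparameterizations of~\cite{Boj23,GLN26}, which concern MSO-definable sets. The
counting lemma is in the spirit of sequential Sauer--Shelah lemmas (see~\cite{CF18})
and of the Marcus--Tardos theorem~\cite{MT04}. Its proof uses the standard centroid
and Whitney decompositions.

\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$. Trees are finite, ranked, and ordered, and
$r\geq 2$ is a bound on all ranks under consideration. A tree $s$ has the node set
$V(s)$ and the size $|s|=|V(s)|$. Its height $\he(s)$ is the number of nodes on a
longest path from the root to a leaf. (Counting edges, as in~\cite{GMNP24}, gives the
same asymptotics.) Every node is an ancestor and a descendant of itself, and $\dn u$
is the set of descendants of $u$. A \emph{decoration} of a tree adds to each label a
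value from a fixed finite set.

We use that the regular tree languages are effectively those definable in monadic
second-order logic (MSO), and that their emptiness is decidable~\cite{TW68}.

\subsection{Zones}

A \emph{boundary edge} of a set of nodes is an edge with exactly one end in the set.
A \emph{zone} is a set $\dn u$, or a set $\dn u\setminus\dn v$ where $v$ is a proper
descendant of $u$. We call $u$ its \emph{top} and $v$ its \emph{hole}. A zone is
connected and has at most two boundary edges. A \emph{piece} is a zone or a singleton.
A \emph{submeasure} is a monotone, subadditive map $\mu$ from sets of nodes to $\N$
with $\mu(\emptyset)=0$ and $\mu(\{v\})\leq 1$ for all $v$. The next two lemmas are
elementary and are proved in the Appendix.

\begin{lemma}\label{lm:pieces}
A set of nodes with $b$ boundary edges is a disjoint union of at most $(r+1)b+1$
pieces.
\end{lemma}

\begin{lemma}\label{lm:divide}
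For all $N,m\geq 1$ there is an $M$ with the following property. Let
$\mu_1,\dots,\mu_N$ be submeasures on a tree, and let $A_1,\dots,A_N$ be zones, not
necessarily distinct, with $\mu_e(A_e)\geq M$ for all $e$. Then there are pairwise
disjoint zones $Z_e\subseteq A_e$ with $\mu_e(Z_e)\geq m$.
\end{lemma}

\subsection{Macro Tree Transducers}

An mtt (with regular look-ahead) has ranked states, an initial state of rank zero, and
finitely many rules
\[
\call{q,\sigma(x_1:p_1,\dots,x_k:p_k)}(y_1,\dots,y_m)\to\zeta .
\]
Here the $p_i$ are states of a deterministic bottom-up automaton on the input, and
$\zeta$ is a tree built from output symbols, parameters $y_j$, and calls
$\call{q',x_i}(\cdots)$. The mtt is \emph{total deterministic} if every left-hand side
has exactly one rule, and \emph{top-down} if there are no parameters. A
nondeterministic mtt may be read with inside-out or with outside-in
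semantics~\cite{EV85}; we allow both.

We need only one fact about mtts. The map $\mathrm{YIELD}$ evaluates substitution
symbols, replacing $@_m(t_0,t_1,\dots,t_m)$ by $t_0[y_j\leftarrow t_j\mid j\in[m]]$,
innermost first. We apply it only to trees whose value contains no parameter. The
relation $\mathrm{SET}$ replaces each subtree $+(t_1,t_2)$ by $t_1$ or by $t_2$, and
keeps the results that do not contain a special failure leaf.

\begin{proposition}[\cite{EV85}]\label{prop:ev}
The translation of an mtt is effectively a composition of total deterministic top-down
transducers with look-ahead, $\mathrm{YIELD}$, and $\mathrm{SET}$.
\end{proposition}

Let $\tau$ be a composition of mtts, possibly restricted to a regular set of inputs.
For $\mathsf{in},\mathsf{out}\in\{|\cdot|,\he\}$ its \emph{growth function} is
\[
g_\tau^{\mathsf{in},\mathsf{out}}(n)=
\max\{\mathsf{out}(t)\mid (s,t)\in\tau,\ \mathsf{in}(s)\leq n\},
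\]
where $\max\emptyset=0$. LHI and LSHI say that this function is $O(n)$ for the pairs
$(\he,\he)$ and $(|\cdot|,\he)$, respectively.

Let $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. A function $g$ has \emph{degree}
$0$ if it is bounded, and degree $k\geq 1$ if $g(n)=\Theta(n^k)$. It has \emph{tower
height} $h\geq 1$ if there are $\varepsilon,C>0$ with
$\exp_h(\varepsilon n)\leq g(n)\leq\exp_h(n^C)$ for all large $n$. These cases exclude
one another.

\section{Pipeline Normal Form}\label{sec:normal}

\subsection{Construction of the Normal Form}

A \emph{walker} $W$ is a deterministic tree-walking transducer that writes one symbol
per step. It has a finite set $Q$ of states with an initial state $q_0$. For each
state $q$ and input symbol $\sigma$ it has at most one rule
\[
(q,\sigma)\to\delta((q_1,\nu_1),\dots,(q_k,\nu_k)),
\]
where $\delta$ is an output symbol of rank $k$, and each move $\nu_i$ stays, goes to
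the parent, or goes to a specified child. A \emph{configuration} on $s$ is a pair
$(q,u)\in Q\times V(s)$; the applicable rule gives its output symbol and its $k$
successors. The tree $W(s)$ is the unfolding of this graph from $q_0$ at the root. It
is defined if no missing rule, impossible move, or cycle is reachable.

Each node $v$ of $W(s)$ has a configuration $(q,u)$, and $\org(v)=u$ is its
\emph{origin}. Adjacent nodes have equal or adjacent origins. No configuration occurs
twice on a path.

\begin{definition}
A \emph{pipeline} of length $\ell\geq 0$ is a sequence
$P=(L_0,W_1,L_1,\dots,W_\ell,L_\ell)$ of regular tree languages and walkers, in which
some symbols of the alphabet of $L_\ell$ are \emph{marked}. A \emph{computation} is a
sequence $s_0,\dots,s_\ell$ such that $s_j\in L_j$ for all $j$, and $s_j$ is a
decoration of $W_j(s_{j-1})$ for $j\geq 1$. Its \emph{value} is the number of marked
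nodes of $s_\ell$. By $g_P(n)$ we denote the largest value of a computation with
$|s_0|\leq n$, or $0$ if there is none.
\end{definition}

The next two statements use standard constructions, which are given in the Appendix.

\begin{proposition}\label{prop:normal}
For every $\tau$, $\mathsf{in}$, and $\mathsf{out}$ as above one can construct a
pipeline $P$ with $g_P=g_\tau^{\mathsf{in},\mathsf{out}}$.
\end{proposition}

\begin{lemma}\label{lm:regular}
The set of trees $s_0$ that start a computation of a given pipeline is effectively
regular. If $g_P$ is bounded, then its maximum can be computed.
\end{lemma}

A set of nodes of $W(s)$ is \emph{$c$-thin} if every node of $s$ is the origin of at
most $c$ of its elements. Connected thin sets can be recorded on $s$, as follows.

A \emph{guide of width $c$} on $s$ is a forest whose vertices are labeled by
configurations, with at most $c$ vertices lying over each node of $s$. Each edge has
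an index $i$ and leads from a configuration to its $i$-th successor, and the edges
leaving a vertex have distinct indices. Every connected $c$-thin set is a guide tree.
Conversely, let $v\in V(W(s))$ have the configuration of the root of a guide tree.
Following the indices from $v$ gives a connected $c$-thin set, called a \emph{copy} of
that tree.

If we number the vertices over each node, a guide becomes a decoration of $s$, because
its edges join equal or adjacent nodes. This remains true if each vertex carries a
bounded amount of further data. Hence MSO formulas on $s$ can quantify over guides of
a fixed width.

\subsection{Forks and Slices}

We now bound the growth of a pipeline $P$ of length $\ell\geq 1$ by that of two shorter
pipelines. Let $W=W_\ell$, fix a nondeterministic top-down automaton for $L_\ell$ with
state set $R$, and put $c=r|Q||R|+1$. Let $s$ be a tree for which $W(s)$ is defined.

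A \emph{position} consists of a configuration and a state in $R$. A \emph{run from} a
position is a decoration of the unfolding from its configuration, together with a run
of the automaton on it from its state. A run is \emph{accepting} if the configuration
and the state are initial. Every node of a run has a position, and the part below a
node may be replaced by any run from the same position. A node is \emph{live} if it
has a marked descendant. A position is live if it belongs to a live node of some
accepting run.

We write $\pi\fork\pi'$ if some run from $\pi$ has two distinct nodes with position
$\pi'$. These nodes are necessarily incomparable. The relation $\fork$ is a strict
partial order on the live positions. The \emph{fork depth} of a live position $\pi$,
and of a node with that position, is the greatest $d$ such that
$\pi\fork\pi_1\fork\cdots\fork\pi_d$ for some live $\pi_1,\dots,\pi_d$.

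\begin{definition}
A \emph{fork set} of $s$ is the set of nodes underlying a $\fork$-chain of live
positions. A \emph{slice} of $s$ is a set $\org(E)$, where $E$ is a subset of a
connected $c$-thin set $H$ in an accepting run, and every node of $E$ is marked or has
a live child outside $H$.
\end{definition}

\begin{lemma}\label{lm:mso}
Fork sets and slices are effectively MSO definable on $s$.
\end{lemma}

The proof is in the Appendix. We obtain two pipelines $P^\fk$ and $P^\slc$ of length
$\ell-1$. They omit $W_\ell$ and $L_\ell$, and they mark a fork set, respectively a
slice, in the tree $s_{\ell-1}\in L_{\ell-1}$. The next lemma cuts the path to a marked
node at the places where the fork depth drops.

\begin{lemma}\label{lm:cut}
Fix an accepting run, and let $D$ exceed all fork depths. For a marked node $y$ and
$0\leq a\leq D$, let $b_a(y)$ be the lowest ancestor of $y$ that is the root or has
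fork depth at least $D-a$. Let $Y$ be any set of marked nodes, and let $a\in[D]$.
\begin{enumerate}
\item[(1)] For $y\in Y$, the node $b_0(y)$ is the root, $b_D(y)=y$, and $b_{a-1}(y)$ is
the lowest ancestor of $b_a(y)$ in $b_{a-1}(Y)$.
\item[(2)] For $v\in b_{a-1}(Y)$, the set $E=\{b_a(y)\mid y\in Y,\ b_{a-1}(y)=v\}$ lies
in a connected $c$-thin set, and $\org(E)$ is a slice.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(1) follows from the definition, since every node of $b_{a-1}(Y)$ is the
root or has fork depth at least $D-a+1$.

For~(2), let $H$ be the union of the paths from $v$ to $E$. Fork depth does not
increase along a downward path of live nodes, because a run witnessing a fork can be
substituted at the lower node. Hence all nodes of $H\setminus\{v\}$ have fork depth
exactly $D-a$. Let $v'\in H$ be a child of $v$. If two nodes of $H\cap\dn v'$ had the
same position, then $v'$ would have greater fork depth than they do. So their
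positions are distinct, and $H$ is $c$-thin. Finally, if $b_a(y)\in E$ differs from
$y$, then its child towards $y$ is live and has fork depth less than $D-a$. That child
is not in $H$. \qed
\end{proof}

\begin{lemma}\label{lm:bounds}
Let $F=g_{P^\fk}(n)$ and $G=g_{P^\slc}(n)$. If $g_P(n)=0$, then $F=G=0$. Otherwise
\[
\max\{G,\,2^{F-1}\}\leq g_P(n)\leq (cG)^{cF}.
\]
\end{lemma}

\begin{proof}
In the definition of a slice, distinct nodes of $E$ yield distinct marked nodes: either
the node itself, or a node below its child outside $H$. So $G\leq g_P(n)$. Given a
chain of $d\geq 1$ live positions, repeated substitution gives an accepting run with at
least $2^{d-1}$ marked nodes. This proves the lower bounds and the first assertion.

For the upper bound, consider a computation of positive value with $|s_0|\leq n$. Let
$D$ be the number of positions in a longest chain of live positions on $s_{\ell-1}$.
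At most $c$ positions lie over one node, so $D\leq cF$. By Lemma~\ref{lm:cut}(2), each
value of $b_{a-1}(y)$ leaves at most $cG$ possibilities for $b_a(y)$. Hence there are
at most $(cG)^D$ marked nodes. \qed
\end{proof}

\subsection{Coordinates}

Put $P_\ell=P$ and $P_{j-1}=P_j^\slc$ for $j\in[\ell]$. We say that $P$ is
\emph{finite forking} if all the pipelines $P_j^\fk$, $j\in[\ell]$, have bounded
growth. In this case Lemma~\ref{lm:regular} lets us compute a number $D\geq 1$ that
exceeds all fork depths arising in computations of $P_1,\dots,P_\ell$. From now on,
$c\geq 1$ is a common upper bound on their constants $c$.

We apply Lemma~\ref{lm:cut} once for each walker, going backwards. Each application
replaces a node by $D$ nodes of the preceding tree. Given tuples $x^j$ of nodes of
$s_j$, we call a proper prefix $p$ of one of them a \emph{$j$-prefix}. The set of
entries that follow $p$ in these tuples is denoted by $Y_p$.

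\begin{lemma}\label{lm:coord}
Let $P$ be finite forking. There is a constant $C$ such that every computation
$s_0,\dots,s_\ell$ has a set $S$ containing at least a fraction $1/C$ of its marked
nodes, and injective maps $x\mapsto x^j$ from $S$ to $V(s_j)^{D^{\ell-j}}$ with
$x^\ell=(x)$, for which the following holds.

For $j\geq 1$, every $j$-prefix $p$ has maps $b^p_0,\dots,b^p_D\colon Y_p\to V(s_j)$
that satisfy Lemma~\ref{lm:cut}(1) for all $Y\subseteq Y_p$. Let $\hat x^j$ arise from
$x^j$ by replacing each entry $y$ by $b^p_1(y),\dots,b^p_D(y)$, where $p$ is the prefix
before $y$. Then:
\begin{enumerate}
\item[(1)] $x^{j-1}$ is the tuple of origins of $\hat x^j$. We call the entries of
$\hat x^j$ the \emph{lifts} of the entries of $x^{j-1}$.
\item[(2)] For every $e$, two elements of $S$ agree on the first $e$ entries of
$x^{j-1}$ if and only if they agree on the first $e$ entries of $\hat x^j$.
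\item[(3)] For every $(j-1)$-prefix $p$, the lifts of the entries in $Y_p$ lie in a
connected $c$-thin set $H_p\subseteq V(s_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the set $S$ of all marked nodes and proceed for $j=\ell,\dots,1$. We
maintain that, for each $j$-prefix $p$, the trees $s_0,\dots,s_j$ with a suitable
superset of $Y_p$ marked form a computation of $P_j$.

For each $p$ choose a corresponding accepting run, and take the maps $b_a^p$ from
Lemma~\ref{lm:cut}. This defines $\hat x^j$, and we define $x^{j-1}$ by~(1). By
Lemma~\ref{lm:cut}(2), the entries that follow a given prefix of the tuples $\hat x^j$
lie in a connected $c$-thin set, and their origins form a slice.

To obtain~(2), go through the entries from left to right. Among the entries that follow
the same prefix of the $\hat x^j$ and have the same origin, keep only one that is used
by the most elements of $S$, and discard the other elements. This loses a factor of at
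most $c$ per entry. Now (2), (3), injectivity, and the invariant hold for $j-1$. All
these properties persist when $S$ shrinks later. \qed
\end{proof}

By~(2), and since $b^p_D$ is the identity, two elements agree on the first $i$ entries
of $x^j$ if and only if they agree on the first $iD^j$ entries of $x^0$. We therefore
say that \emph{level} $i$ of \emph{stage} $j$ \emph{covers} the levels
$(i-1)D^j+1,\dots,iD^j$ of stage~$0$.

\section{Polynomial and Exponential Increase}\label{sec:growth}

\subsection{Fans}

Let $V$ be a finite set, $I\subseteq[K]$, and $m\geq 1$. A nonempty set
$F\subseteq V^K$ is an \emph{$(I,m)$-fan} if, for all $i\in[K]$, every prefix of length
$i-1$ of a member of $F$ is followed in $F$ by exactly $m$ different entries if
$i\in I$, and by exactly one otherwise. For $T\subseteq V^K$ and a prefix $p$, we write
$T_p$ for the set of suffixes that complete $p$ to a member of $T$. Their entries keep
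the level numbers $|p|+1,\dots,K$.

\begin{lemma}\label{lm:subadd}
Let $I\neq\emptyset$. Let $\mu(T)$ be the greatest $m$ such that $T$ contains an
$(I,m)$-fan, with $\mu(\emptyset)=0$. Then $\mu(T\cup T')\leq\mu(T)+\mu(T')$.
\end{lemma}

\begin{proof}
We show by induction on $K$, for arbitrary $I$, that if $T\cup T'$ contains an
$(I,m+m'-1)$-fan, then $T$ contains an $(I,m)$-fan or $T'$ contains an $(I,m')$-fan.
For $K=0$ this is clear. Otherwise one of the two alternatives holds below each first
entry of the fan. If $1\notin I$ we are done. If $1\in I$, the first alternative holds
for $m$ first entries or the second holds for $m'$ of them. \qed
\end{proof}

The following counting lemma assumes nothing about the set $T$ except its size.

\begin{lemma}\label{lm:count}
For all $K,k,m,r$ there is a $C$ with the following property. If $s$ is a tree and
$T\subseteq V(s)^K$ has more than $C|s|^k$ elements, then there are a set
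$I\subseteq[K]$ with $|I|=k+1$, pairwise disjoint zones $A_i$ for $i\in I$, and an
$(I,m)$-fan in $T$ whose $i$-th entries lie in $A_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
We may assume $K\geq 1$ and $m\geq 2$. Let $V=V(s)$ and $n=|s|$. We suppose that there
is no such fan and show $|T|=O(n^k)$, with a constant depending only on $K,k,m,r$.

\smallskip\noindent\emph{Cells.}
A piece $A$ with $|A|\geq 2$ has a node whose removal leaves components of size at most
$|A|/2$. By Lemma~\ref{lm:pieces}, $A$ can thus be partitioned into at most $\beta$
pieces of size at most $|A|/2$, where $\beta$ depends only on $r$. Apply this
recursively, starting from $V$. We call the resulting pieces \emph{cells}. They form a
hierarchy in which each cell has at most $\beta$ children.

Put $\eta(A)=1+\lfloor\log_2|A|\rfloor$. A chain of cells inside $A$ has at most
$\eta(A)$ members. Cells with the same value $e$ of $\eta$ are disjoint, so there are
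at most $n/2^{e-1}$ of them. Consequently
\begin{equation}\label{eq:cells}
\sum_{A\text{ cell}}\eta(A)^K=O(n).
\end{equation}
By Lemma~\ref{lm:pieces}, the complement of $k$ disjoint cells is a disjoint union of
at most $\gamma$ pieces, where $\gamma\geq 1$ depends only on $k$ and $r$. Put
$M=K\gamma m$.

\smallskip\noindent\emph{Weights.}
A \emph{pattern} $\alpha$ assigns pairwise disjoint cells $A_i$ to the levels $i$ in a
set $I(\alpha)\subseteq[K]$. It is \emph{admissible} for a tuple $p$ of nodes if all
its levels exceed $|p|$ and none of its cells contains an entry of $p$. An
\emph{$\alpha$-fan below $p$} is an $(I(\alpha),m)$-fan in $T_p$ whose $i$-th entries
lie in $A_i$.

For admissible $\alpha$, let $\cW(p,\alpha)$ consist of the singletons of the entries
of $p$, and of the maximal cells that contain no entry of $p$ and meet no cell of
$\alpha$. This family partitions the nodes outside the cells of $\alpha$. A member of
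the second kind is $V$, or a child of a cell that contains an entry of $p$ or a cell of
$\alpha$. Hence
\begin{equation}\label{eq:whitney}
|\cW(p,\alpha)|\leq\beta K\eta(V)+K+1 .
\end{equation}

We define numbers $w(p,\alpha)$ for admissible pairs. If $|p|=K$, then $\alpha$ is
empty, and $w(p,\alpha)$ is $1$ if $p\in T$ and $0$ otherwise. Now let $|p|=i-1<K$. If
$i\in I(\alpha)$, let $\alpha'$ be $\alpha$ without level $i$. Then $w(p,\alpha)$ is
the $M$-th largest of the numbers $w(px,\alpha')$ with $x\in A_i$, or $0$ if
$|A_i|<M$. If $i\notin I(\alpha)$, then
\begin{equation}\label{eq:sum}
w(p,\alpha)=\sum_{B\in\cW(p,\alpha)}\ \max_{x\in B}\,w(px,\alpha).
\end{equation}
An immediate induction shows that if $w(p,\alpha)>0$, then there is an $\alpha$-fan
below~$p$.

\smallskip\noindent\emph{Claim 1.}
$|T_p|\leq(\beta M)^{K-|p|}\sum_\alpha w(p,\alpha)$, where $\alpha$ ranges over the
patterns admissible for $p$.

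\smallskip
Let $B$ be a cell and $f\colon B\to\N$. Write $f_M(A)$ for the $M$-th largest value of
$f$ on $A$, or $0$ if $|A|<M$. Then
\begin{equation}\label{eq:layer}
\sum_{x\in B}f(x)\leq\beta M\Bigl(\max_B f+\sum_{A\subseteq B\text{ cell}}f_M(A)\Bigr).
\end{equation}
Both sides are additive over the level sets $\{f\geq\theta\}$, so it suffices to check
this for the indicator function of a set $X$. The case $|X|<M$ is clear. Otherwise
assign each $x\in X$ to the smallest cell that contains $x$ and at least $M$ points of
$X$. A cell receives fewer than $M$ points from each of its children, which
gives~\eqref{eq:layer}.

We prove the claim by downward induction on $|p|$; for $|p|=K$ it is trivial. Let
$|p|=i-1$. Since $|T_p|=\sum_x|T_{px}|$, the induction hypothesis gives
\[
|T_p|\leq(\beta M)^{K-i}\sum_{\alpha:\ i\notin I(\alpha)}\ \sum_{B\in\cW(p,\alpha)}\
\sum_{x\in B}w(px,\alpha).
\]
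Apply~\eqref{eq:layer} to each innermost sum. For fixed $\alpha$ the maxima add up to
$w(p,\alpha)$. A nonzero term $f_M(A)$ comes from a cell $B$ that is not a singleton.
So $\alpha$ extended by $i\mapsto A$ is admissible for $p$, and $f_M(A)$ is its weight.
Each pattern arises at most once in this way. This proves Claim~1.

\smallskip
It remains to bound the weights at the empty prefix $\epsilon$. The cells of a pattern
of positive weight have at least two nodes, so they are zones. Hence patterns with more
than $k$ cells have weight $0$, by our assumption. Every weight is $O(\eta(V)^K)$
by~\eqref{eq:whitney}, and there are $O(n)$ cells. So the patterns with fewer than $k$
cells contribute $O(n^{k-1}\eta(V)^K)=O(n^k)$. For exactly $k$ cells we need a bound
without this logarithmic factor.

\smallskip\noindent\emph{Claim 2.}
If $\alpha$ has $k$ cells, then $w(\epsilon,\alpha)\leq\lambda^K$, where
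\[
\lambda=\beta K\sum_{j\in I(\alpha)}\eta(A_j)+K+\gamma m .
\]

Partition the complement of the cells of $\alpha$ into at most $\gamma$ pieces $U$. Let
$\alpha_e$ be the restriction of $\alpha$ to the levels greater than $e$. Consider
tuples $p$ of length $e$ for which $\alpha_e$ is admissible, and whose $j$-th entry
lies in $A_j$ for all $j\in I(\alpha)\cap[e]$. We show by downward induction on $e$:
\begin{quote}
If $w(p,\alpha_e)>\lambda^{K-e}$, then there are a level $i'>e$ outside $I(\alpha)$ and
a piece $U$ such that $\alpha_e$, extended by $i'\mapsto U$, has a fan below $p$.
\end{quote}
For $e=0$ this conclusion contradicts our assumption, so the claim will follow. For
$e=K$ the premise is false. Let $e<K$ and $i=e+1$.

If $i\in I(\alpha)$, then the premise holds for $px$ for at least $M$ nodes $x\in A_i$.
There are at most $K\gamma$ pairs $(i',U)$. So $m$ of these nodes yield the same pair,
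and their fans combine to the required fan.

If $i\notin I(\alpha)$, we count the nonzero terms in the sum~\eqref{eq:sum} for
$w(p,\alpha_e)$. At most $K$ belong to singletons of entries of $p$. Suppose that
another member $B$ of $\cW(p,\alpha_e)$ meets a cell $A_j$ with $j\leq e$. Since $A_j$
contains an entry of $p$ and $B$ does not, $B$ is properly contained in $A_j$. Its
parent lies in $A_j$, so it contains no cell of $\alpha_e$ and must contain an entry of
$p$. Thus there are at most $\beta K\eta(A_j)$ such members for each $j$.

All remaining members avoid every cell of $\alpha$. If at least $\gamma m$ of them give
nonzero terms, choose in each a node $x$ with $w(px,\alpha_e)>0$. Then $m$ of these
nodes lie in one piece $U$, and the $\alpha_e$-fans below them give the required fan
with $i'=i$. Otherwise the sum has at most $\lambda$ nonzero terms. Then
$w(px,\alpha_e)>\lambda^{K-i}$ for some $x$, and the induction hypothesis applies to
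$px$. This proves Claim~2.

\smallskip
Since $\lambda=O(\prod_j\eta(A_j))$, Claim~2 and~\eqref{eq:cells} show that the
patterns with $k$ cells contribute $O(n^k)$. Claim~1 now gives $|T|=O(n^k)$. \qed
\end{proof}

\subsection{Certificates}

Throughout this subsection $P$ is finite forking, with constants $D$ and $c$ as above,
and $k\geq 1$. A fan alone cannot be pumped, because it is not clear what becomes of it
when the input changes. We therefore record it in a form that automata can check, one
stage at a time.

\begin{definition}\label{df:cert}
Consider a computation $s_0,\dots,s_\ell$ with the following additional data. On $s_0$
there are a family of pairwise disjoint zones and a set of nodes called \emph{pegs}. On
each $s_j$ with $j<\ell$ there is a guide for $W_{j+1}$ of width $cD^\ell$. Some of its
vertices are \emph{targets}, and each of its trees has a \emph{dimension} in $[k]$.

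For $0\leq d\leq k$ we define the \emph{$d$-large} sets of nodes. A set
$Y\subseteq V(s_0)$ is $0$-large if it is nonempty, $1$-large if it contains all pegs
of one of the zones, and never $d$-large for $d\geq 2$. For $j\geq 1$, a set
$Y\subseteq V(s_j)$ is $d$-large if there are numbers $d_a\geq 0$ with
$d_1+\dots+d_D=d$, and sets of nodes $B_0,\dots,B_D$, such that:
\begin{itemize}
\item $B_0$ consists of the root, and $B_D\subseteq Y$.
\item For $a\in[D]$ and $v\in B_{a-1}$, let $B_a(v)$ be the set of nodes of $B_a$ whose
lowest ancestor in $B_{a-1}$ is $v$. If $d_a=0$, then $B_a(v)$ is nonempty. If $d_a>0$,
then $B_a(v)$ contains all targets of a copy of a guide tree on $s_{j-1}$ of dimension
$d_a$.
\end{itemize}

The data form a \emph{$k$-certificate} if the set of marked nodes of $s_\ell$ is
$k$-large and, for every guide tree of dimension $d$, the set of nodes under its
targets is $d$-large. The \emph{base} of the certificate is $s_0$ with its zones and
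pegs. Its \emph{strength} is the least number of pegs in one of its zones.
\end{definition}

We encode a base by recording at each node whether it is a peg, and whether it is the
top of a zone, another node of a zone, or outside all zones.

\begin{lemma}\label{lm:sound}
(1)~The bases of $k$-certificates form an effectively regular language
$\mathcal{B}_k$.
(2)~If a $k$-certificate has strength at least $m\geq 1$, then its computation has
value at least $m^k$.
\end{lemma}

\begin{proof}
(1) Include the additional data in the decorations. Modify each walker so that every
output label also records the current state and the whole label of the origin. The
labels of $s_j$ then show where a copy of a guide tree may start, and what its
dimension is. They also show, for each vertex of the guide, whether it is a target and
which vertices follow it at which children. So the target sets of copies are MSO
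definable on $s_j$. The same then holds for $d$-largeness and for all conditions of
Definition~\ref{df:cert}. Thus the $k$-certificates are the computations of a pipeline,
and Lemma~\ref{lm:regular} applies.

(2) We show by induction on $j$ that a $d$-large subset of $V(s_j)$ has at least $m^d$
elements. For $j=0$ this is clear. Let $j\geq 1$. By the induction hypothesis, a guide
tree on $s_{j-1}$ of dimension $d_a$ has at least $m^{d_a}$ targets, and so does each
of its copies. For fixed $a$ the sets $B_a(v)$ are pairwise disjoint. Hence
$|B_a|\geq m^{d_a}|B_{a-1}|$, and $|B_D|\geq m^d$. \qed
\end{proof}

\begin{lemma}\label{lm:pump}
One can compute a number $m_k$ such that, if $\mathcal{B}_k$ contains a base of
strength at least $m_k$, then $g_P(n)=\Omega(n^k)$.
\end{lemma}

\begin{proof}
Take a deterministic bottom-up automaton for $\mathcal{B}_k$ with $N$ states, and put
$m_k=(2r)^{2N+1}$. Fix a base $t$ of strength at least $m_k$, and let $Z$ be one of its
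zones. For $v\in Z$ let $\nu(v)$ be the number of pegs in $Z\cap\dn v$. If
$\nu(v)\geq 2$, then some child $v'\in Z$ has $\nu(v')\geq\nu(v)/(2r)$. Following such
children from the top, we find a path containing $2N+1$ nodes, other than the top, with
distinct values of $\nu$.

Among these there are $N+1$ nodes that are all ancestors of the hole of $Z$, or of
which none is. Two of them, $v$ above $v'$, receive the same state. The context
$\dn v\setminus\dn v'$ lies in $Z$, avoids its top, and contains a peg.

Choose such a context in every zone, and repeat each of them $m$ times. The contexts
are disjoint, so the result is a base in $\mathcal{B}_k$ of size at most $m|t|$ and of
strength at least $m$. By Lemma~\ref{lm:sound}(2), $g_P(m|t|)\geq m^k$ for all
$m\geq 1$. As $g_P$ is monotone, the lemma follows. \qed
\end{proof}

The converse is where the counting lemma is used. The difficulty is that a guide has
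bounded width, whereas a fan has many prefixes. We resolve it by giving the prefixes
disjoint zones in every intermediate tree.

\begin{lemma}\label{lm:complete}
If $g_P(n)$ is not $O(n^{k-1})$, then $\mathcal{B}_k$ contains bases of arbitrarily
large strength.
\end{lemma}

\begin{proof}
Let $m\geq 1$, and let $M$ be sufficiently large in terms of $m$, $k$, and $P$. By
Lemmas~\ref{lm:coord} and~\ref{lm:count}, some computation has a set $F\subseteq S$
whose tuples $x^0$ form an $(I,M)$-fan with $|I|=k$. Its entries at the levels $i\in I$
lie in pairwise disjoint zones $A_i$. We identify $F$ with this fan. From now on,
prefixes and the sets $Y_p$ refer to the current fan. The \emph{dimension} of level $i$
of stage $j$, and of a $j$-prefix of length $i-1$, is the number of levels in $I$ that
this level covers.

\smallskip\noindent\emph{Separating the prefixes.}
Call a fan \emph{tidy at stage $j$} if the following holds for each level $i$ of stage
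$j$ of positive dimension. There are pairwise disjoint zones $Z_p$ of $s_j$, one for
each $j$-prefix $p$ of length $i-1$, such that:
\begin{enumerate}
\item[(a)] $Y_p\subseteq Z_p$, and if $j=0$, then $Z_p\subseteq A_i$;
\item[(b)] if $j<\ell$, then the lifts of $Y_p$ lie in a connected set
$H'_p\subseteq H_p$ whose origins all lie in $Z_p$.
\end{enumerate}
Tidiness passes to subfans. We claim that, for every $m'$, a fan with sufficiently
large branching contains an $(I,m')$-fan that is tidy at stage $j$.

We treat the levels $i=1,2,\dots$ of stage $j$ in order, using thresholds
$M_1\geq M_2\geq\cdots\geq m'$. Before treating level $i$, the branching is $m'$ at the
levels in $I$ covered by $1,\dots,i-1$, and it is $M_i$ at the remaining levels in $I$.
In particular, there are at most $(m')^k$ prefixes $p$ of length $i-1$. A level of
dimension $0$ needs no treatment, so let level $i$ have positive dimension.

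For $Z\subseteq V(s_j)$, consider the elements whose tuple $x^j$ starts with $p$
followed by a node of $Z$. Let $\mu_p(Z)$ be the largest branching of a fan, on the
remaining levels, that they contain. By Lemma~\ref{lm:subadd}, $\mu_p$ is subadditive.
It is at most $1$ on singletons, because elements with the same next entry agree on a
covered level in $I$. So $\mu_p$ is a submeasure. It has value $M_i$ on $V(s_j)$, and
for $j=0$ already on $A_i$. If $M_i$ is large enough in terms of $M_{i+1}$ and $m'$,
then Lemma~\ref{lm:divide} gives pairwise disjoint zones $Z_p$, inside $A_i$ if $j=0$,
with $\mu_p(Z_p)\geq(2c+1)M_{i+1}$.

For $j<\ell$, the set $H_p\cap\org^{-1}(Z_p)$ has at most $2c+1$ components. Indeed,
the top of a component is the top of $H_p$, or its origin is the inner end of a
boundary edge of $Z_p$, and $H_p$ is $c$-thin. By subadditivity there is a component
$H'_p$ such that the entries whose lifts lie in $H'_p$ have measure at least
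$M_{i+1}$. Keep a corresponding fan below each $p$; for $j=\ell$ keep any fan of
branching $M_{i+1}$ with entries in $Z_p$. Then reduce the branching at the levels
covered by $i$ to $m'$. Choosing the thresholds backwards proves the claim.

Applying the claim for $j=0,\dots,\ell$, we obtain an $(I,m)$-fan that is tidy at all
stages.

\smallskip\noindent\emph{The certificate.}
On $s_0$ take the zones $Z_p$ of all $0$-prefixes of dimension $1$, with the elements
of the sets $Y_p$ as pegs. These zones are pairwise disjoint, by tidiness within one
level and by disjointness of the $A_i$ across levels. Each has exactly $m$ pegs.

On $s_j$, for $j<\ell$, take one guide tree $H'_p$ for each $j$-prefix $p$ of positive
dimension. Its dimension is that of $p$, and its targets are the lifts of $Y_p$. The
trees belonging to one level are $c$-thin and lie over disjoint zones. There are at
most $D^\ell$ levels, so the guide has width $cD^\ell$.

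It remains to show that $Y_p$ is $d$-large for every $j$-prefix $p$ of dimension $d$.
This gives the condition on the guide trees. For the empty $\ell$-prefix it also shows
that the set of marked nodes is $k$-large.

For $j=0$ the assertion holds by construction. Let $j\geq 1$ and $|p|=i-1$. Put
$B_a=b^p_a(Y_p)$, and let $d_a$ be the dimension of level $(i-1)D+a$ of stage $j-1$.
Then $d_1+\dots+d_D=d$. Let $v\in B_{a-1}$. By Lemma~\ref{lm:cut}(1), the equation
$b^p_{a-1}(y)=v$ determines $b^p_1(y),\dots,b^p_{a-1}(y)$. By
Lemma~\ref{lm:coord}(2), the elements whose tuple $x^j$ starts with $py$ for such a $y$
are therefore exactly those with a certain $(j-1)$-prefix $p'$, of dimension $d_a$.
Again by Lemma~\ref{lm:cut}(1), $B_a(v)$ is the set of lifts of $Y_{p'}$. This set is
nonempty, and if $d_a>0$ it is the target set of $H'_{p'}$, which is a copy of its own
guide tree. Hence $Y_p$ is $d$-large. \qed
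\end{proof}

\subsection{Computing the Growth}

\begin{lemma}\label{lm:poly}
If $P$ is finite forking, then $g_P$ has a degree, and the degree can be computed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:coord}, $g_P(n)=O(n^{D^\ell})$. For each $k\in[D^\ell]$ we test whether
$\mathcal{B}_k$ contains a base of strength at least $m_k$. This is an emptiness test
for a regular language. Let $k$ be the largest number for which the test succeeds, or
$0$ if there is none. If $k\geq 1$, then $g_P(n)=\Omega(n^k)$ by Lemma~\ref{lm:pump}.
If $k<D^\ell$, then the test fails for $k+1$, so $g_P(n)=O(n^k)$ by
Lemma~\ref{lm:complete}. \qed
\end{proof}

\begin{theorem}\label{th:pipe}
For every pipeline $P$, the function $g_P$ has a degree or a tower height. One can
decide which, and compute it.
\end{theorem}

\begin{proof}
We use induction on the length $\ell$. A pipeline of length $0$ is finite forking. For
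$\ell\geq 1$, the pipelines $P^\slc$ and $P_j^\fk$ are shorter than $P$, so the theorem
applies to them. In particular, we can decide whether $P$ is finite forking. If it is,
we apply Lemma~\ref{lm:poly}.

Suppose that it is not. Let $h_1$ be $-1$ if $g_{P^\fk}$ is bounded, $0$ if it has
positive degree, and its tower height otherwise. Let $h_2$ be $0$ if $g_{P^\slc}$ has a
degree, and its tower height otherwise. Put $h=\max\{h_1+1,h_2\}$.

We have $h\geq 1$. Indeed, if $h_1=-1$, then $P_j^\fk$ has unbounded growth for some
$j<\ell$. By induction this growth is $\Omega(n)$. Lemma~\ref{lm:bounds} then gives
$g_{P^\slc}(n)\geq g_{P_j}(n)\geq 2^{\Omega(n)}$, so $h_2\geq 1$.

The lower bounds of Lemma~\ref{lm:bounds} give $g_P(n)\geq\exp_h(\varepsilon n)$ for
some $\varepsilon>0$ and all large $n$. Its upper bound gives
\[
\log_2 g_P(n)\leq c\cdot g_{P^\fk}(n)\cdot\log_2\bigl(c\cdot g_{P^\slc}(n)\bigr).
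\]
Each factor on the right is at most $\exp_{h-1}(n^{O(1)})$, and so is their product.
Thus $g_P$ has tower height $h$. \qed
\end{proof}

Together with Proposition~\ref{prop:normal}, this proves our main theorem.

\begin{theorem}\label{th:main}
Let $\tau$ be a composition of mtts, deterministic or not, possibly restricted to a
regular set of inputs. Let each of $\mathsf{in}$ and $\mathsf{out}$ be size or height,
and let $g=g_\tau^{\mathsf{in},\mathsf{out}}$. Then exactly one of the following holds.
\begin{enumerate}
\item[(1)] $g$ is bounded, or $g(n)=\Theta(n^k)$ for an integer $k\geq 1$.
\item[(2)] There are an integer $h\geq 1$ and $\varepsilon,C>0$ such that
$\exp_h(\varepsilon n)\leq g(n)\leq\exp_h(n^C)$ for all large $n$.
\end{enumerate}
It is decidable which case holds, and the degree or the tower height can be computed.
In particular, LHI and LSHI are decidable for compositions of mtts.
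\end{theorem}

\begin{remark}
Case~(2) cannot be sharpened to $\exp_h(\Theta(n^k))$. One mtt maps $a^n(e)$ to the
monadic tree $a^{n-1}b\,a^{n-2}b\cdots a^0b\,e$. A top-down transducer can then branch
at every $a$, with one copy reading on and the other skipping to the next $b$. A block
$a^ib$ multiplies the number of leaves by $i+1$. So the output has $n!$ leaves, and the
growth is $2^{\Theta(n\log n)}$.
\end{remark}

\section{Conclusions}

For every composition of mtts and all four combinations of size and height, we have
computed the exact polynomial degree of growth or, when there is none, the height of
the tower of exponentials. The polynomial case rests on two facts. Growth beyond $n^k$
forces a fan that branches in $k+1$ disjoint zones of the input, and such fans have
regular certificates.

Our procedure iterates translations from MSO to automata, and we have no elementary
bound on its running time. The complexity for a fixed number of transducers remains to
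be determined. We also leave open whether the growth within one tower height can be
described more finely, and whether a deterministic composition of polynomial size
increase is always an MSO interpretation, as it is in the linear case~\cite{EIM21}.

\begin{thebibliography}{99}

\bibitem{AU71}
Aho, A.V., Ullman, J.D.: Translations on a context-free grammar.
Inf. Control 19(5), 439--475 (1971)

\bibitem{Boj23}
Boja\'nczyk, M.: On the growth rates of polyregular functions. In: LICS (2023)

\bibitem{CF18}
Chase, H., Freitag, J.: Model theory and combinatorics of banned sequences.
arXiv:1801.07640 (2018)

\bibitem{DNP26}
Dartois, L., Nguy\~{\^e}n, L.T.D., Peyrat, C.: Tree transducers of linear
size-to-height increase (and the additive conjunction of linear logic).
arXiv:2605.03928 (2026)

\bibitem{DE98}
Drewes, F., Engelfriet, J.: Decidability of the finiteness of ranges of tree
transductions. Inf. Comput. 145(1), 1--50 (1998)

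\bibitem{EIM21}
Engelfriet, J., Inaba, K., Maneth, S.: Linear-bounded composition of tree-walking tree
transducers: linear size increase and complexity. Acta Inf. 58, 95--152 (2021)

\bibitem{EM03}
Engelfriet, J., Maneth, S.: Macro tree translations of linear size increase are MSO
definable. SIAM J. Comput. 32(4), 950--1006 (2003)

\bibitem{EV85}
Engelfriet, J., Vogler, H.: Macro tree transducers.
J. Comput. Syst. Sci. 31(1), 71--146 (1985)

\bibitem{GLN26}
Gallot, P., Lhote, N., Nguy\~{\^e}n, L.T.D.: The structure of polynomial growth for
tree automata/transducers and MSO set queries. TheoretiCS, Article~20 (2026).
arXiv:2501.10270

\bibitem{GMNP24}
Gallot, P., Maneth, S., Nakano, K., Peyrat, C.: Deciding linear height and linear
size-to-height increase of macro tree transducers. In: ICALP. LIPIcs, vol.~297,
Article~138 (2024). arXiv:2307.16500

\bibitem{MT04}
Marcus, A., Tardos, G.: Excluded permutation matrices and the Stanley--Wilf conjecture.
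J. Comb. Theory A 107(1), 153--160 (2004)

\bibitem{TW68}
Thatcher, J.W., Wright, J.B.: Generalized finite automata theory with an application to
a decision problem of second-order logic. Math. Syst. Theory 2(1), 57--81 (1968)

\bibitem{WS91}
Weber, A., Seidl, H.: On the degree of ambiguity of finite automata.
Theor. Comput. Sci. 88(2), 325--349 (1991)

\end{thebibliography}

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lm:pieces}}

The set of all nodes is a zone. For any other set, every component has a boundary edge.
So it suffices to partition a connected set $A$ with $b\geq 1$ boundary edges into at
most $(r+1)b$ pieces.

Call a node an \emph{exit} of a connected set if it lies outside the set and its parent
lies inside. Let $X\subseteq A$ consist of the lowest common ancestors of pairs of
distinct exits of $A$. Then $|X|\leq b-1$. Each exit of a component of $A\setminus X$
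is an ancestor of an exit of $A$. If a component had two exits, their lowest common
ancestor would lie both in the component and in $X$. So every component has at most one
exit and is a zone. There are at most $1+r|X|$ components. With the singletons of $X$
this gives at most $(r+1)b$ pieces. \qed

\subsection*{Proof of Lemma~\ref{lm:divide}}

Let $\mu$ be a submeasure and $A$ a zone with $\mu(A)\geq m$. Choose a lowest $v\in A$
with $\mu(A\cap\dn v)\geq m$. The set $A\cap\dn v$ is a zone, and its measure is at
most $1+r(m-1)\leq rm$. The set $A\setminus\dn v$ has at most three boundary edges, so
it is a disjoint union of at most $3r+4$ pieces. If $\mu(A)>rm$, one of them has
measure at least $(\mu(A)-rm)/(3r+4)$. If this number exceeds $1$, that piece is a zone
and we can repeat the step inside it.

Hence, for large enough $M$, each $A_e$ contains $2N$ pairwise disjoint zones of
$\mu_e$-measure at least $m$. We call them the candidates of $e$. Among the candidates
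of all indices not yet served, choose one with the fewest nodes, say $Z$. Assign it to
its index, and delete all candidates that meet $Z$. Such a candidate either equals $Z$
or is not contained in $Z$. In the latter case, being connected, it contains both ends
of a boundary edge of $Z$. So each index loses at most two candidates per round, and
all $N$ indices are served. \qed

\subsection*{Proof of Proposition~\ref{prop:normal}}

Write $\tau$ as a composition of factors as in Proposition~\ref{prop:ev}. We simulate
each factor by a regular decoration followed by a walker. In a step without output, the
walker writes a unary dummy symbol. The next walker passes over dummies in the
direction of its move. The decoration supplies each other node with its child number
and the look-ahead states of its children, both taken in the tree with the dummies
erased. These data are MSO definable.

A top-down transducer is simulated by writing each right-hand side symbol by symbol,
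and moving to the $i$-th child at a call on $x_i$.

For $\mathrm{YIELD}$, the walker copies output symbols and moves from $@_m$ to its
first child. At a parameter $y_j$ it moves upwards until it enters, from the first
child, a node $@_m$ with $m\geq j$. It then continues at child $j+1$ of that node.

For $\mathrm{SET}$, the decoration selects one child of each node $+$, and the walker
follows the selection. It has no rule for the failure leaf.

The computations of the resulting pipeline thus produce, up to dummies and decorations,
exactly the pairs of $\tau$. A regular restriction on the input is included in the
first language. To measure output size, the last decoration marks all nodes that are
not dummies. To measure output height, it marks those on an arbitrarily chosen path
from the root to a leaf.

This settles the case of input size. For input height we put two more walkers in front.
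The first unfolds a monadic tree with $n$ nodes into the complete $r$-ary tree of
height $n$. A decoration assigns to each node an input symbol of $\tau$, of rank zero
at the leaves. The second walker outputs the assigned symbol and descends to as many
children as its rank. The trees obtained from the monadic tree of size $n$ are exactly
the input trees of height at most $n$. \qed

\subsection*{Proof of Lemma~\ref{lm:regular}}

Regular languages are effectively closed under intersection and under erasing
decorations. By backward induction along the pipeline, it therefore suffices to show
that $W^{-1}(L)$ is effectively regular for every walker $W$ and regular language $L$.

A set of configurations is a tuple of sets of nodes. So reachability between
configurations, and definedness of $W(s)$, are MSO definable on $s$. A deterministic
bottom-up automaton for $L$ assigns the same state to all nodes of $W(s)$ with the same
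configuration. Hence $W(s)\in L$ if and only if $W(s)$ is defined and the reachable
configurations can be labeled by states, consistently with the transitions and with a
final state at the initial configuration. This is an MSO property of $s$.

For the second assertion, intersect $L_\ell$ with the set of trees that have at least
$b$ marked nodes. By the first assertion we can decide whether the value $b$ is
reached. We try $b=1,2,\dots$ until it is not. \qed

\subsection*{Proof of Lemma~\ref{lm:mso}}

A \emph{step} from a position is a transition of the automaton, in the state of that
position, for a decoration of the symbol written in its configuration. A step
determines a list of successor positions. The positions that have a run form the least
set containing every position with a step whose successors all lie in the set. Call a
step \emph{good} if all its successors have runs. Say that $\pi$ \emph{reaches} $\pi'$
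if a possibly empty sequence of good steps leads from $\pi$ to $\pi'$. Sets of
positions are tuples of sets of nodes, so these notions are MSO definable.

By substitution of runs, we have the following characterizations.
\begin{itemize}
\item A position occurs in an accepting run if and only if it is reached from an
initial position that has a run.
\item A position has a run with a marked node if and only if it reaches a position with
a good step whose symbol is marked.
\item A position is live if and only if it has both of these properties.
\item We have $\pi\fork\pi'$ if and only if $\pi$ reaches a position with a good step in
which the successors at two different indices both reach $\pi'$.
\end{itemize}
Hence fork sets are MSO definable.

A set $X$ is a slice if and only if there is a guide tree of width $c$, with an
automaton state and a good step at each vertex, such that:
\begin{itemize}
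\item the steps agree with the positions along the edges, and the position of the root
occurs in an accepting run;
\item $X$ is the set of nodes under some set $E$ of vertices;
\item at each vertex of $E$, the step has a marked symbol, or it has a successor that
has a run with a marked node and whose index is not the index of an edge leaving that
vertex.
\end{itemize}
Indeed, the set $H$ in the definition of a slice is such a guide tree. Conversely, a
copy of such a tree can be completed to an accepting run by substituting runs at the
remaining successors. These conditions are expressible in MSO. \qed

\end{document}
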